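# Size and path length of random tries: an elementary proof, and the exact range of the covariance formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs and Hwang showed that the size and external path length of a random trie are jointly asymptotically normal. Their correlation tends to 0 for biased bits and oscillates near 0.927 for unbiased bits. We give a short probabilistic proof, based on one coupling estimate and one covariance identity. The limit theorem needs no asymptotics of means or variances. We also derive their explicit covariance formula. That formula was stated for every bias, but it is false for some biases of Liouville type. We prove it under a necessary and sufficient condition.

## 1. Results

Let $\omega_1,\omega_2,\dots$ be independent infinite strings (keys) of independent Bernoulli($p$) bits, where $0<p<1$ and $q=1-p$. For a finite word $w$, let $p_w$ be the probability that a key begins with $w$. Let $N_w(n)$ be the number of the first $n$ keys that do. The size and external path length of the trie are
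$$S_n=\sum_w f_S(N_w(n)),\qquad K_n=\sum_w f_K(N_w(n)),$$
where $f_S(k)=\mathbf 1_{k\ge2}$ and $f_K(k)=k\mathbf 1_{k\ge2}$. Let $Z_n=(S_n,K_n)^{\mathsf T}$ have covariance matrix $\widehat\Sigma_n$ and correlation coefficient $\rho_n$. Put
$$A=\log\tfrac1p,\quad B=\log\tfrac1q,\quad \alpha=\tfrac AB,\quad h=pA+qB,\quad h_2=pA^2+qB^2,\quad \lambda=\tfrac{h_2-h^2}{h^3}.$$

If $\alpha$ is rational, let $d$ be the largest number with $A,B\in d\mathbb Z$, and let $\chi_k=2\pi ik/d$ for $k\in\mathbb Z$. If $\alpha$ is irrational, there is only $\chi_0=0$. Write $\mathscr F[g](z)=\sum_k g_kz^{-\chi_k}$.

**Theorem 1.**

**(a)** For every $p$ there is $c>0$ with $\widehat\Sigma_n\succeq cnI$ for $n\ge3$. If $M_n$ are deterministic $2\times2$ matrices with $M_n\widehat\Sigma_nM_n^{\mathsf T}\to I$, then $M_n(Z_n-\mathbb EZ_n)\xrightarrow{d}\mathcal N_2(0,I)$.

**(b)** If $p\ne\frac12$, then $\operatorname{Var}K_n\sim\lambda n\log n$, $\rho_n\to0$, and
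$$\Big(\frac{S_n-\mathbb ES_n}{\sqrt{\operatorname{Var}S_n}},\frac{K_n-\mathbb EK_n}{\sqrt{\operatorname{Var}K_n}}\Big)\xrightarrow{d}\mathcal N_2(0,I).$$

**(c)** If $p=\frac12$, let $F_i=\mathscr F[g^{(i)}]$, with the coefficients (17) below, and let
$$\Sigma_n=n\begin{pmatrix}F_1(n)&F_2(n)\\F_2(n)&F_3(n)\end{pmatrix}.$$
Then $\widehat\Sigma_n=\Sigma_n+o(n)$ and $\Sigma_n^{-1/2}(Z_n-\mathbb EZ_n)\xrightarrow{d}\mathcal N_2(0,I)$. Moreover $\rho_n\sim F(n)$, where $F=F_2/\sqrt{F_1F_3}$ is periodic in $\log n$ with average $0.9272\ldots$.

For general $p$, with $\gamma$ Euler's constant and $\psi=\Gamma'/\Gamma$, define
$$\begin{aligned}
g^{(2)}_k={}&\frac{\Gamma(\chi_k)}h\Big(1-\frac{\chi_k+2}{2^{\chi_k+1}}\Big)-\frac1{h^2}\sum_{j\ne0}\Gamma(\chi_{k-j}+1)(\chi_j-1)\Gamma(\chi_j)\\
&-\frac{\Gamma(\chi_k+1)}{h^2}\Big(\gamma+1+\psi(\chi_k+1)-\frac{h_2}{2h}\Big)\\
&+\frac1h\sum_{\ell\ge2}\frac{(-1)^\ell(p^\ell+q^\ell)}{\ell!\,(1-p^\ell-q^\ell)}\Gamma(\chi_k+\ell-1)\big(2\ell^2-2\ell+1+\chi_k(2\ell-1)\big).
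\end{aligned}\tag{1}$$
The sum over $j$ is empty for irrational $\alpha$. At $k=0$ the first term is its limit $(\log2-\frac12)/h$, which is misprinted with a plus sign in [1, 2].

**Theorem 2.** For $k\ge1$ let $\varepsilon_k=\operatorname{dist}(k\alpha,\mathbb Z)$ and $\kappa_k=\sqrt k\,e^{-\pi^2k/B}$. The function $\mathscr F[g^{(2)}]$ has a positive lower bound, and
$$\operatorname{Cov}(S_n,K_n)\sim n\,\mathscr F[g^{(2)}](n)\tag{2}$$
holds if and only if $\alpha$ is rational or $\kappa_k/\varepsilon_k\to0$. If $\alpha$ is irrational and $\kappa_k/\varepsilon_k$ is unbounded, then $\operatorname{Cov}(S_n,K_n)/n$ is unbounded.

The map $p\mapsto\alpha$ is a diffeomorphism from $(0,1)$ onto $(0,\infty)$. Formula (2) holds whenever $\alpha$ is not a Liouville number, and hence for almost every $p$. It fails on the dense $G_\delta$ set where $\alpha$ is irrational and $\varepsilon_k<e^{-k^2}$ infinitely often. One example is $\alpha=\sum_j1/t_j$, with $t_1=2$ and $t_{j+1}=4^{t_j^2}$.

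### Previous work and what is new

The univariate limit laws are due to Jacquet and Régnier [4]; see [3] for the variances and their history. The joint limit laws, the behaviour of $\rho_n$ and formula (2) are Theorems A and B of Fuchs and Hwang [1, 2]. Their proof is the only one I know of. It uses:

- analytic de-Poissonization and the theory of admissible functions;
- a procedure from [3] for evaluating Mellin convolutions;
- earlier variance asymptotics and a positivity theorem of Schachinger;
- the multivariate contraction method, with estimates from the univariate limit laws.

They leave open in [2] whether the results can be obtained by probabilistic arguments. Janson [6] later developed a probabilistic approach to additive functionals of tries, de-Poissonizing through a conditional limit theorem of Nerman. His main theorem assumes a bounded toll, and $f_K$ is unbounded.

The proof below needs none of this machinery. Sections 2–4 prove Theorem 1, apart from evaluating its constants, from four textbook facts: the Efron–Stein inequality, Lyapunov's theorem, Wald's identities and the key renewal theorem. Section 5 proves Theorem 2 by Mellin inversion of one explicit function. Section 6 evaluates the constants and checks positivity.

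The arithmetic condition in Theorem 2 appears to be new. It corrects [1, 2], where (2) is asserted for all $p$ after a contour is moved to a line that poles approach arbitrarily closely. Every other assertion of Theorems A and B is proved here as stated.

Several ideas are borrowed. Independent subtries and renewal theory are used as in [5, 6]. Coupling sample sizes through the cost of adding one point comes from geometric probability [8, 9]. Our projection is the probabilistic form of the Poissonized covariance of [1, 3]. The proof that $\rho_n\to0$ adapts the classical asymptotic independence of passage time and overshoot [10]. Diophantine effects on the error terms of trie means were studied in [7].

### Notation and renewal theory

Positive constants $c,C$ may depend on $p$. The letters $X,Y$ stand for $S$ or $K$. Let $r=\max(p,q)$.

For a random key, let $P_j=p_w$, where $w$ is its prefix of length $j\ge0$. Then $W_j=-\log P_j$ is a random walk whose steps have mean $h$ and second moment $h_2$. Since $P_{j+1}\le rP_j$, summing two geometric series gives the deterministic bound
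$$\sum_{j\ge0}\min\big(zP_j,(zP_j)^{-1}\big)\le C\qquad(z>0).\tag{3}$$
Define
$$U\varphi(z)=\sum_wp_w\varphi(zp_w)=\mathbb E\sum_{j\ge0}\varphi(zP_j),\qquad \varphi^*(s)=\int_0^\infty\varphi(x)x^{s-1}\,dx.$$
Call $\varphi$ *small* if it is continuous and $O(\min(x,1/x))$. The key renewal theorem for $(W_j)$ says that, for small $\varphi$,
$$U\varphi(z)=U_\infty\varphi(z)+o(1)\qquad(z\to\infty).\tag{4}$$
Here $U_\infty\varphi$ is continuous, is invariant under $z\mapsto pz$ and $z\mapsto qz$, and has Fourier series $h^{-1}\sum_k\varphi^*(\chi_k)z^{-\chi_k}$. See [5, Theorem 5.1] for this form.

## 2. Fixing the number of keys is a projection

Let $N\sim\operatorname{Poisson}(z)$ be independent of the keys, and put $m_X(z)=\mathbb EX_N$. Let $\Pi$ be the orthogonal projection in $L^2$ onto the complement of $\operatorname{span}\{1,N\}$. Since $\operatorname{Cov}(X_N,N)=zm_X'(z)$,
$$\Pi X_N=X_N-m_X(z)-m_X'(z)(N-z).$$

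**Lemma 3.** If $n=\lfloor z\rfloor\to\infty$, then $\|X_n-\mathbb EX_n-\Pi X_N\|_2=O(n^{1/4}\log n)$.

*Proof.* The cost of inserting a key is
$$\xi_k=X_{k+1}-X_k=\sum_{w\text{ prefix of }\omega_{k+1}}\Delta f_X(N_w(k)),$$
where $\Delta f_S=(0,1,0,0,\dots)$ and $\Delta f_K=(0,2,1,1,\dots)$. So $\xi_k$ is at most twice the number of prefixes that $\omega_{k+1}$ shares with earlier keys. That number exceeds $j$ with probability at most $kr^j$. Hence
$$\|\xi_k\|_3\le C\log(k+2),\qquad\|X_k\|_3\le Ck\log(k+2),\qquad m_X'(z)=\mathbb E\xi_N=O(\log z).\tag{5}$$

Let
$$G_k=\mathbb E[\xi_k\mid\omega_1,\dots,\omega_k]=\sum_wp_w\Delta f_X(N_w(k)).$$
Since $|\Delta^2f_X(j)|\le2\cdot\mathbf 1_{j\le1}$,
$$|G_{k+1}-G_k|\le2\sum_{w\text{ prefix of }\omega_{k+1}}p_w\mathbf 1_{N_w(k)\le1}.$$
Also $\mathbb P(N_w(k)\le1)\le2\,\mathbb E2^{-N_w(k)}\le2e^{-kp_w/2}$. Condition on $\omega_{k+1}$, and apply Minkowski's inequality and (3). This gives
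$$\|G_{k+1}-G_k\|_2\le C/k.$$
The Efron–Stein inequality for the symmetric function $G_n$ now gives
$$\operatorname{Var}G_n\le n\|G_n-G_{n-1}\|_2^2\le C/n.$$

Let $\ell=|m-n|\le n/2$. Up to sign, $X_m-X_n-(m-n)\mathbb EG_n$ equals
$$\sum_k(\xi_k-G_k)+\sum_k(G_k-\mathbb EG_n),\qquad\min(m,n)\le k<\max(m,n).$$
The first sum consists of martingale differences. Each term of the second has norm $O(\ell/n+n^{-1/2})$. Thus
$$\|X_m-X_n-(m-n)\mathbb EG_n\|_2\le C\big(\sqrt\ell\log n+\ell^2/n+\ell/\sqrt n\big).$$
For all other $m$, the norm is at most $C(m+n)^2$ by (5).

Square and average over $m=N$. We have $\mathbb E|N-n|^4=O(n^2)$, and $\mathbb P(|N-n|>n/2)$ is exponentially small. Therefore
$$\|X_N-X_n-(N-n)\mathbb EG_n\|_2=O(n^{1/4}\log n).$$
Finally apply the contraction $\Pi$. It kills $N-n$. It sends $X_n$, which is independent of $N$, to $X_n-\mathbb EX_n$. ∎

From now on $N_w=N_w(N)$. This is Poisson with mean $zp_w$. In the Poisson model, subtries rooted at pairwise incomparable words are independent.

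## 3. The central limit theorem

We prove Theorem 1(a). For $\delta<1$, let $\mathcal C_\delta$ be the set of prefix-minimal words with $p_w\le\delta$. Every key has exactly one prefix in $\mathcal C_\delta$, and these words satisfy $(1-r)\delta<p_w\le\delta$. So $|\mathcal C_\delta|\asymp1/\delta$, and the words of $\mathcal C_\delta$ have $|\mathcal C_\delta|-1$ strict ancestors in total.

**Nondegeneracy.** The vector $Z_3$ takes the non-collinear values $(2,5),(3,7),(3,8)$ with positive probability. So $\widehat\Sigma_3$ is positive definite.

Condition on the counts $N_w(n)$ for $w\in\mathcal C_{1/n}$. The contribution of the ancestors is then fixed, and the subtries at these words are independent random tries. Each count equals 3 with probability at least $c$. The law of total covariance gives
$$\widehat\Sigma_n\succeq\sum_{w\in\mathcal C_{1/n}}\mathbb P(N_w(n)=3)\,\widehat\Sigma_3\succeq cnI.$$
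In particular, $\|M_n\|=O(n^{-1/2})$.

**Normality.** Take $z=n$ and $\delta=n^{-7/8}$. At each strict ancestor $v$ of $\mathcal C_\delta$, replace $f_S(N_v)$ by $1$ and $f_K(N_v)$ by $N_v$. Each error is at most $\mathbf 1_{N_v\le1}$, and $\mathbb EN_v>n^{1/8}$. So the total error is $o(1)$ in $L^2$.

Let $S^w,K^w$ be the size and path length of the Poisson subtrie at $w$, and put
$$Q_w=\big(S^w-m_S'(n)N_w,\ \ K^w+(|w|-m_K'(n))N_w\big)^{\mathsf T}.$$
These vectors are independent for $w\in\mathcal C_\delta$. By Lemma 3,
$$M_n(Z_n-\mathbb EZ_n)=\sum_{w\in\mathcal C_\delta}M_n(Q_w-\mathbb EQ_w)+o(1)\quad\text{in }L^2.$$
Hence the covariance matrix of the sum tends to $I$. By (5) and $|w|=O(\log n)$, we have $\|Q_w\|_3\le Cn^{1/8}\log n$. The third absolute moments of the summands therefore add up to at most
$$Cn^{-3/2}\,n^{7/8}\,n^{3/8}\log^3n\longrightarrow0.$$
Lyapunov's theorem, applied to each linear combination, proves (a). ∎

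## 4. The covariance identity and the dichotomy

Let $u_X(x)=\mathbb Ef_X(\operatorname{Poisson}(x))$, so that
$$u_S(x)=1-(1+x)e^{-x},\qquad u_K(x)=x(1-e^{-x}),\qquad m_X(z)=\sum_wu_X(zp_w).$$
Define
$$D_X=\sum_{j\ge0}u_X'(zP_j).$$
This is the expected cost of inserting a key into the Poisson trie, given that key. Its mean is $m_X'(z)$.

**Lemma 4.** There are small functions $\varphi_{XY}$, given by (9), such that for $n=\lfloor z\rfloor\to\infty$,
$$\frac{\operatorname{Cov}(X_n,Y_n)}z=U\varphi_{XY}(z)+\operatorname{Cov}(D_X,D_Y)+o(1).\tag{6}$$

*Proof.* Expand both $\operatorname{Cov}(X_N,Y_N)$ and $z\,\mathbb E[D_XD_Y]$ over pairs of words. Both expansions converge absolutely, since the variables are square-integrable sums of nonnegative terms. Incomparable pairs contribute to neither.

Let $v$ be a prefix of $w$, and put $x=zp_v$ and $y=zp_w$. Since $f_Y(N_w)\ne0$ forces $N_v\ge2$,
$$\begin{aligned}\operatorname{Cov}(f_S(N_v),f_Y(N_w))&=(1+x)e^{-x}u_Y(y),\\ \operatorname{Cov}(f_K(N_v),f_Y(N_w))&=xe^{-x}u_Y(y)+yu_Y'(y).\end{aligned}\tag{7}$$
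The same pair contributes $y\,u_X'(x)u_Y'(y)$ to $z\,\mathbb E[D_XD_Y]$. The differences are
$$\begin{aligned}R_{SY}(x,y)&=e^{-x}\big[(1+x)u_Y(y)-xyu_Y'(y)\big],\\R_{KY}(x,y)&=e^{-x}\big[xu_Y(y)+(1-x)yu_Y'(y)\big].\end{aligned}\tag{8}$$
Both are $O((1+x)e^{-x}y^2)$, and $\sum_wp_w^2<\infty$. So
$$\varphi_{XY}(x)=\frac1x\Big(\sum_wR_{XY}(x,xp_w)+\sum_{w\ne\varnothing}R_{YX}(x,xp_w)\Big)\tag{9}$$
is small, and
$$\operatorname{Cov}(X_N,Y_N)=zU\varphi_{XY}(z)+z\,\mathbb E[D_XD_Y].$$
Subtracting $zm_X'(z)m_Y'(z)$ gives the exact identity
$$\mathbb E[\Pi X_N\,\Pi Y_N]=zU\varphi_{XY}(z)+z\operatorname{Cov}(D_X,D_Y).$$
Since $D_X=O(\log z)$, this shows $\|\Pi X_N\|_2=O(\sqrt z\log z)$. Lemma 3 now gives (6). ∎

**Unbiased bits.** If $p=\frac12$, then $P_j=2^{-j}$, so $D_S$ and $D_K$ are deterministic. By (4) and (6), $\widehat\Sigma_n=\Sigma_n+o(n)$ with
$$F_1=U_\infty\varphi_{SS},\qquad F_2=U_\infty\varphi_{SK},\qquad F_3=U_\infty\varphi_{KK}.$$
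Since $\widehat\Sigma_n\succeq cnI$, we get $\rho_n=F(n)+o(1)$, and part (a) applies with $M_n=\Sigma_n^{-1/2}$. This proves (c), up to the evaluation of the $F_i$ in Section 6.

**Biased bits.** Let $p\ne\frac12$, so that $\lambda>0$. Put $t=\log z$ and $\tau(t)=\min\{j:W_j\ge t\}$. Both $u_S'(x)$ and $u_K'(x)-\mathbf 1_{x>1}$ are $O(\min(x,1/x))$. So (3) gives, deterministically,
$$D_S=O(1),\qquad D_K=\tau(t)+O(1).$$
By Wald's identities, $W_\tau-h\tau$ has mean 0 and variance $(h_2-h^2)\mathbb E\tau$. Since $W_\tau=t+O(1)$, it follows that $\operatorname{Var}\tau(t)\sim\lambda t$. By (6), $\operatorname{Var}K_n\sim\lambda n\log n$.

It remains to show that $\operatorname{Cov}(D_S,D_K)=o(\sqrt t)$. Write $a=m_S'=Uu_S'$ and $a_\infty=U_\infty u_S'$. Fix $T\ge1$, and for $t>T$ put $\tau'=\tau(t-T)$. Then $D_K=\tau'+O(T)$. Given the walk up to time $\tau'$, the conditional mean of $D_S$ is
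$$\sum_{j<\tau'}u_S'(zP_j)+a(zP_{\tau'}).$$
The sum is $O(e^{-T})$. Also $zP_{\tau'}\ge(1-r)e^T$ and $a_\infty(zP_{\tau'})=a_\infty(z)$. By (4), the conditional mean is within $\delta(T)$ of the deterministic number $a_\infty(z)$, where $\delta(T)\to0$ as $T\to\infty$. Hence
$$|\operatorname{Cov}(D_S,D_K)|\le CT+C\delta(T)\sqrt t.$$
Divide by $\sqrt t$, let $t\to\infty$, and then let $T\to\infty$.

By (6), $\operatorname{Cov}(S_n,K_n)=o(n\sqrt{\log n})$. Since $\operatorname{Var}S_n\ge cn$, we get $\rho_n\to0$. Part (a), with $M_n$ the diagonal matrix of inverse standard deviations, completes the proof of (b). ∎

## 5. The explicit covariance formula

We prove Theorem 2 with (2) in the form $\operatorname{Cov}(S_n,K_n)=n\mathscr F[g^{(2)}](n)+o(n)$. The two forms are equivalent by the positivity proved in Section 6.

### 5.1 Reduction to one function

Sum (7) directly, using its first line for $v\ne w$ and its second line for all $v$ that are prefixes of $w$. This gives $\operatorname{Cov}(S_N,K_N)=zU\eta(z)+zUa(z)$, where
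$$\eta(x)=x^{-1}e^{-x}\big[(1+x)(m_K(x)-u_K(x))+xm_S(x)\big].$$
The function $\eta$ is small, because $m_X(x)=O(x^2)$. Subtract $za(z)m_K'(z)$ and apply Lemma 3 as before. For $n=\lfloor z\rfloor$ we get
$$\frac{\operatorname{Cov}(S_n,K_n)}z=U\eta(z)-a(z)b(z)+\frac{V(z)}h+o(1),\tag{10}$$
where
$$b(z)=m_K'(z)-\frac{\log^+z}h,\qquad V(z)=h\,Ua(z)-a(z)\log z.$$
We evaluate $U\eta$, $a$ and $b$ by (4). Put $\Phi(s)=pe^{sA}+qe^{sB}$. Note that $\Phi(\chi_k)=1$, $\Phi'(\chi_k)=h$ and $\Phi''(\chi_k)=h_2$.

*The term $U\eta$.* For $\ell\ge2$ let $\pi_\ell=\sum_{w\ne\varnothing}p_w^\ell=\frac{p^\ell+q^\ell}{1-p^\ell-q^\ell}$. The expansions
$$u_S(x)=\sum_{\ell\ge2}\frac{(\ell-1)(-x)^\ell}{\ell!},\qquad u_K(x)=\sum_{\ell\ge2}\frac{\ell(-x)^\ell}{\ell!}\tag{11}$$
give
$$\eta(x)=e^{-x}u_S(x)+\sum_{\ell\ge2}\frac{(-1)^\ell\pi_\ell}{\ell!}x^{\ell-1}e^{-x}\big(\ell+(2\ell-1)x\big).$$
We may integrate termwise, because $\pi_\ell$ decays geometrically. Thus $\eta^*(\chi_k)/h$ is the sum of the first and last terms of (1). These coefficients are $O(k^{-2})$, since $|\Gamma(\chi_k+m)|\le\Gamma(m+3)/|\chi_k|^3$.

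*The term $ab$.* The coefficients of $a_\infty$ are $\Gamma(1+\chi_k)/h$. Let
$$\zeta(x)=\log^+x-p\log^+(px)-q\log^+(qx).$$
Telescoping gives $U\zeta=\log^+$, so $b=U(u_K'-\zeta/h)$. The function $u_K'-\zeta/h$ is small, and its Mellin transform is
$$(s-1)\Gamma(s)-\frac{1-\Phi(s)}{hs^2}.$$
This equals $(\chi_j-1)\Gamma(\chi_j)$ at $s=\chi_j\neq0$, and $1+\gamma+h_2/(2h)$ at $s=0$.

Multiply the Fourier series for $a$ and $b$ and compare (10) with (1). We see that (2) is equivalent to
$$V(z)=\frac1h\sum_kH_kz^{-\chi_k}+o(1),\qquad H_k=\frac{h_2}h\Gamma(1+\chi_k)-\Gamma'(1+\chi_k).\tag{12}$$

The function $V$ is $O(z|\log z|)$ at $0$ and $O(\log z)$ at infinity. In the strip $-1<\Re s<0$, the operator $U$ divides Mellin transforms by $1-\Phi(s)$, and multiplication by $\log z$ differentiates them. So $a^*(s)=\Gamma(1+s)/(1-\Phi(s))$, and
$$V^*(s)=\frac{\Gamma(1+s)\,(h-\Phi'(s))}{(1-\Phi(s))^2}-\frac{\Gamma'(1+s)}{1-\Phi(s)}.\tag{13}$$
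The zeros of $1-\Phi$ with $\Re s\le0$ are exactly the $\chi_k$. At $\chi_k$, the function $V^*$ has at most a simple pole, with residue $-H_k/h$.

### 5.2 Rational $\alpha$

Here $1-\Phi$ is a polynomial in $e^{sd}$. So for some $\delta>0$ it has no further zeros with $\Re s\le\delta$. Move the Mellin inversion integral from $\Re s=-\frac12$ to $\Re s=\delta$, along horizontal segments midway between the poles. This is justified because $\Phi$ is periodic and $\Gamma,\Gamma'$ decay exponentially in the imaginary direction. The residues give (12), with error $O(z^{-\delta})$.

### 5.3 Irrational $\alpha$: sufficiency

Assume $\kappa_k/\varepsilon_k\to0$. Put $V_1(z)=V(z)-(H_0/h)(1-e^{-z})$. Its transform $V_1^*=V^*+(H_0/h)\Gamma$ is regular at $0$. We must show that $V_1(z)\to0$.

Invert the transform of $V_1(z)\log z$ on the line $\Re s=-\sigma$, with $\sigma=1/\log z$. On this line $|z^{-s}|=e$, so
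$$|V_1(z)|\le C\sigma\int_{\mathbb R}|(V_1^*)'(-\sigma+i\theta)|\,d\theta.\tag{14}$$
The range $|\theta|\le\pi/B$ contributes $O(\sigma)$, as does the term $(H_0/h)\Gamma'$ outside that range. By conjugate symmetry, it remains to integrate $|(V^*)'|$ over the intervals
$$I_k=\{2\pi k/B+u:\ |u|\le\pi/B\},\qquad k\ge1.$$

For $|x|\le1$ we have $|1-x|^2\le2\Re(1-x)$. Hence, by Cauchy–Schwarz,
$$|h-\Phi'(s)|=\big|\mathbb E[W_1(1-e^{sW_1})]\big|\le C|1-\Phi(s)|^{1/2}.$$
On $I_k$, Stirling's formula bounds $\Gamma(1+s)$ by $C\kappa_k$, and its first two derivatives by $Ck\kappa_k$. Differentiating (13) therefore gives
$$|(V^*)'|\le C\kappa_k\big(|1-\Phi|^{-5/2}+k|1-\Phi|^{-2}\big).$$
Also, on $I_k$,
$$\Re(1-\Phi)\ge c\big(\sigma+(1-\cos\theta A)+(1-\cos\theta B)\big)\ge c'(\sigma+\varepsilon_k^2+u^2).$$
Unless $\sigma$, $\varepsilon_k$ and $|u|$ are all below a small fixed constant, $|1-\Phi|$ is bounded below. If they are, then $\frac{d}{d\theta}\Im\Phi=\Re\Phi'\ge h/2$, and we can use $\Im\Phi$ as the integration variable. For $\nu=2$ and $\nu=\frac52$ this yields
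$$\int_{I_k}|1-\Phi|^{-\nu}\,d\theta\le C(\sigma+\varepsilon_k^2)^{1-\nu}.$$
Substituting in (14),
$$|V_1(z)|\le C\sigma+C\sum_kk\kappa_k\frac{\sigma}{\sigma+\varepsilon_k^2}+C\sum_k\frac{\kappa_k}{\varepsilon_k}\min\Big(\frac{\varepsilon_k}{\sqrt\sigma},\frac{\sqrt\sigma}{\varepsilon_k}\Big).$$
The first sum tends to 0 by dominated convergence.

In the second sum, group the $k$ with $2^{-i-1}<\varepsilon_k\le2^{-i}$. Let $\beta_i$ be the total of $\kappa_k/\varepsilon_k$ over group $i$. Since $\kappa_k$ decays geometrically, $\beta_i$ is at most a constant times its first term. Hence $\beta_i\to0$. The sum is at most
$$2\sum_i\beta_i\min\big(2^{-i}/\sqrt\sigma,\ 2^i\sqrt\sigma\big).$$
These weights have bounded total, and each tends to 0 with $\sigma$. So $V_1(z)\to0$, which is (12).

### 5.4 Irrational $\alpha$: necessity

We have $\sigma|V_1^*(-\sigma+i\theta)|\le\sigma\int_0^\infty|V_1(z)|z^{-\sigma-1}dz$. Hence, as $\sigma\downarrow0$ and uniformly in $\theta\ge1$,
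$$\sigma|V^*(-\sigma+i\theta)|=\begin{cases}o(1)&\text{if (12) holds},\\O(1)&\text{if }V\text{ is bounded}.\end{cases}\tag{15}$$

Suppose $\kappa_k/\varepsilon_k\ge c$ along a subsequence, so that $\varepsilon_k$ is exponentially small along it. Let $l$ be the integer nearest to $k\alpha$, and set
$$\epsilon=\frac{2\pi(kA-lB)}h,\qquad\theta=\frac{2\pi(pl+qk)}h,\qquad s=-\epsilon^2+i\theta.$$
Then $|\epsilon|\asymp\varepsilon_k$, $\theta A=2\pi l+q\epsilon$ and $\theta B=2\pi k-p\epsilon$. Taylor expansion gives
$$1-\Phi(s)=\big(h+\tfrac12pq\big)\epsilon^2+O(|\epsilon|^3),\qquad\Phi'(s)-h=ipq(A-B)\epsilon+O(\epsilon^2).$$
Here $A\ne B$. By Stirling's formula, $|\Gamma(1+s)|\asymp\kappa_k$ and $\psi(1+s)=O(\log k)$. So the first term of (13) dominates, and
$$\epsilon^2|V^*(s)|\asymp\kappa_k/\varepsilon_k.$$
By (15), statement (12) fails, and so does (2).

If $\kappa_k/\varepsilon_k$ is unbounded, (15) shows that $V$ is unbounded. The other terms on the right of (10) are bounded, so $\operatorname{Cov}(S_n,K_n)/n$ is unbounded. ∎

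## 6. Constants and positivity

In the rational case $d\le\min(A,B)\le\log2$, so $|\chi_k|\ge2\pi|k|/\log2>9|k|$. The identity $|\Gamma(1+i\theta)|^2=\pi\theta/\sinh\pi\theta$ then gives
$$\sum_{k\ne0}|\chi_k|^2|\Gamma(1+\chi_k)|<10^{-3}.\tag{16}$$
We also use the representation
$$u_X(y)=y^2\int_0^1e^{-ty}\mu_X(dt),\qquad\mu_S(dt)=t\,dt,\quad\mu_K(dt)=dt.$$

### The coefficients for $p=\frac12$

In (9), integrate the term $w=\varnothing$ directly. For the other terms use (11) and $\pi_{\ell+1}=1/(2^\ell-1)$. With $s=\chi_k$ and $c_\ell=\frac{(-1)^\ell\Gamma(s+\ell)}{(\ell+1)!\,(2^\ell-1)}$, the result is
$$\begin{aligned}
g_k^{(1)}\log2&=s\Gamma(s-1)\Big(1-\frac{s^2+2s+5}{2^{s+2}}\Big)+2\sum_{\ell\ge1}c_\ell\,\ell\big(\ell(s+\ell)-1\big),\\
g_k^{(2)}\log2&=\Gamma(s)\Big(1-\frac{s^2+s+4}{2^{s+2}}\Big)+\sum_{\ell\ge1}c_\ell\big(\ell(2\ell+1)(s+\ell)-(\ell+1)^2\big),\\
g_k^{(3)}\log2&=\Gamma(s)\Big(1-\frac{s^2-s+4}{2^{s+2}}\Big)+2\sum_{\ell\ge1}c_\ell(\ell+1)\big(\ell(s+\ell-1)-1\big).
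\end{aligned}\tag{17}$$
Since $2^{\chi_k}=1$, these are the expressions in [1]. The second agrees with (1), because by (6) and (10) both describe the same periodic function.

### The average of $F$

At $s=0$, the first terms in (17) are $\frac14$, $\log2-\frac14$ and $\log2+\frac14$. Adding the geometrically convergent series gives $0.58630\ldots$, $1.23326\ldots$ and $3.01720\ldots$. Thus
$$g_0^{(2)}\Big/\sqrt{g_0^{(1)}g_0^{(3)}}=0.92724\ldots.$$

To bound the oscillations, put $\beta=1+tp_w$. By (8),
$$\frac{R_{XY}(x,xp_w)}x=p_w^2\int_0^1xe^{-\beta x}L_X(x)\,\mu_Y(dt),$$
where $L_S=1-x+(\beta-1)x^2$ and $L_K=2-\beta x+(\beta-1)x^2$. We have $\beta\ge1$ and $(\beta-1)/\beta^3\le\frac4{27}$. So the Mellin transform at $s=\chi_k\ne0$ has modulus at most
$$p_w^2|\Gamma(1+s)|\big(2+|1+s|+\tfrac4{27}|1+s||2+s|\big)\le\tfrac13p_w^2|s|^2|\Gamma(1+s)|.$$
The weights $p_w^2$ in (9) total 3. By (16), $F_i=g_0^{(i)}(1+e_i)$, where $e_i$ has average zero and $|e_i|<0.002$. Now
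$$\frac{1+e_2}{\sqrt{(1+e_1)(1+e_3)}}$$
differs from $1+e_2-\frac12(e_1+e_3)$ by less than $10^{-5}$. So $F$ is bounded away from zero and has average $0.9272\ldots$. This completes Theorem 1. ∎

### Positivity for every $p$

Since $u_X(y)/y^2$ is decreasing, $u_X(xp_w)\ge p_w^2u_X(x)$. Also $1+\pi_2=1/(2pq)$ and $\pi_2\ge1/(4pq)$. Hence $\eta\ge\eta_0/(4pq)$, where
$$\eta_0(x)=(3+x)e^{-x}-3(1+x)e^{-2x},\qquad\eta_0^*(s)=\Gamma(s)\big(3+s-3(1+\tfrac s2)2^{-s}\big).$$
In particular $\eta_0^*(0)=3\log2-\frac12$. Moreover,
$$h=\log2-\sum_{j\ge1}\frac{(p-q)^{2j}}{2j(2j-1)}\ge4pq\log2.$$

At $s=\chi_k\ne0$, each of $\eta_0^*(s)$, $\Gamma(1+s)$, $\Gamma'(1+s)$ and $(s-1)\Gamma(s)$ has modulus at most $|s|^2|\Gamma(1+s)|$. The operator $U_\infty$ preserves inequalities, so (16) gives
$$h^2U_\infty\eta\ge\log2\,\big(3\log2-\tfrac12-10^{-3}\big)>1.09.$$
By the Fourier series in Section 5.1 and (16), there are real functions $e_1,e_2,e_3$, each of modulus less than $10^{-3}$, such that
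$$h^2\mathscr F[g^{(2)}]=h^2U_\infty\eta+\frac{h_2}{2h}(1+e_1)+\gamma+e_2-(1+e_1)(1+\gamma+e_3)>1.09-1.004>0.$$
This completes Theorem 2. ∎
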